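\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\one}{{\bf 1}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\arcosh}{arcosh}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Auto-correlation of weighted model sets]{Auto-correlation of weighted model sets:\\ A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bj\"orklund, Hartnick and Pogorzelski proved that the punctured hull of a regular weighted model set in a homogeneous space $K\backslash G$ is uniquely ergodic. They computed its auto-correlation measure and, for Howe--Moore Gelfand pairs, obtained it as a limit of finite sums. We give a short self-contained proof of these results, for uniform and non-uniform lattices alike. It rests on unfolding over the lattice and on monotonicity in the window, and it needs no parametrization map, stationary measure or pointwise ergodic theorem. We also include a brief proof of their result on the auto-correlation distribution in the hyperbolic plane.
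\end{abstract}

\maketitle

\section{Introduction}

\subsection{Themes of this article}
A model set in a locally compact second countable (lcsc) group $G$ is obtained by cutting a lattice in a product $G\times H$ along a window in $H$ and projecting to $G$. Projecting further to a quotient $K\backslash G$, such as the hyperbolic plane, gives a point set with multiplicities. The main result of Bj\"orklund, Hartnick and Pogorzelski in \cite{BHP2} describes the auto-correlation of such a weighted model set. It has three parts, stated below as Theorems \ref{UE}--\ref{Sampling}, and its proof builds on the structure theory of hulls in \cite{BHP1}.

We prove all three parts directly, using nothing from either article. The guiding observation is that a small shift in $H$ is absorbed by a small change of the window. This allows us to bound the quantities of interest by averages over open subsets of the quotient of $G\times H$ by the lattice, and such averages are controlled by $L^2$-convergence.

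\subsection{Weighted model sets and their invariant measure}
Let $G$ and $H$ be lcsc groups and let $K<G$ be a compact subgroup. Let $\Gamma<G\times H$ be a lattice which projects injectively to $G$ and whose projection $\Gamma_H$ to $H$ is dense. Both groups are then unimodular, and we scale their Haar measures $m_G$, $m_H$ so that $\Gamma$ has covolume one. Let $W\subset H$ be a pre-compact set with non-empty interior and $m_H(\partial W)=0$. Writing $\gamma=(\gamma_1,\gamma_2)$ for elements of $\Gamma$, we set
\[
\Lambda:=\{\gamma_1\mid \gamma\in\Gamma,\ \gamma_2\in W\}\qquad\text{and}\qquad \omega:=\sum_{x\in\Lambda}\delta_{Kx}.
\]
The measure $\omega$ on $X:=K\backslash G$ is the Dirac comb of the \emph{weighted model set}. Its \emph{hull} $\Omega$ is the weak-$*$ closure of the set of its right translates $\omega s$, $s\in G$, and $\Omega^\times:=\Omega\setminus\{0\}$ is the \emph{punctured hull}.

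\begin{theorem}[Unique ergodicity, {\cite[Thm.~1.4, Cor.~3.12]{BHP2}}]\label{UE}
There is exactly one $G$-invariant probability measure $\nu$ on $\Omega^\times$. If $\Gamma$ is uniform and $\partial W\cap\Gamma_H=\emptyset$, then $\Omega^\times=\Omega$ is a minimal compact $G$-space.
\end{theorem}

In \cite{BHP2} the window must also have dense interior and trivial stabilizer, and must be in general position. We use only the last condition, and only for minimality.\footnote{In \cite{BHP2} general position is written as $\partial\overline W\cap\Gamma_H=\emptyset$. For compact windows this is our condition. For other windows it has to be read with $\partial W$, since deleting one point from the Fibonacci chain destroys minimality.}

\subsection{Formulas for the auto-correlation}
The \emph{auto-correlation measure} is the Radon measure $\eta$ on $K\backslash G/K$ such that
\begin{equation}\label{DefEta}
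\eta(f_1*f_2^*)=\int_{\Omega^\times}\mu(f_1)\,\overline{\mu(f_2)}\,d\nu(\mu)\qquad(f_1,f_2\in C_c(X)).
\end{equation}
Since $f_1*f_2^*(g_1g_2^{-1})=\int_G f_1(g_1g)\overline{f_2(g_2g)}\,dg$, this says that the two-point correlation of $\nu$ descends to $\eta$ modulo $G$, which is the definition in \cite{BHP2}. Existence and uniqueness of $\eta$ are part of the next statement.

\begin{theorem}[Auto-correlation formula, {\cite[Thm.~1.6, Cor.~4.18, Prop.~4.19]{BHP2}}]\label{Formula}
The auto-correlation measure is
\begin{equation}\label{Eta}
\eta=\sum_{\gamma\in\Gamma}m_H(W\cap\gamma_2W)\,\delta_{K\gamma_1K}.
\end{equation}
If $\mathcal F$ is a fundamental domain for $\Gamma$ in $G\times H$, then $\eta$ is the only Radon measure on $K\backslash G/K$ such that, for all $f\in C_c(G,K)$,
\begin{equation}\label{EtaSquare}
\eta(f*f^*)=\int_{\mathcal F}\Big|\sum_{\gamma\in\Gamma}f(\gamma_1g)\one_W(\gamma_2h)\Big|^2dg\,dh
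=\sum_{\gamma\in\Gamma}(f*f^*)(\gamma_1)\,(\one_W*\one_{W^{-1}})(\gamma_2).
\end{equation}
\end{theorem}

The terms in the next theorem are recalled in Subsection \ref{SubsecHM}.

\begin{theorem}[Sampling formula, {\cite[Thms.~1.7 and 6.6]{BHP2}}]\label{Sampling}
Let $G$ be a Howe--Moore group, $(G,K)$ a Gelfand pair, and $(F_t)$ a weakly admissible family of bi-$K$-invariant sets with $m_G(F_t)\to\infty$. Then
\begin{equation}\label{Limit}
\eta(f)=\lim_{t\to\infty}\frac1{m_G(F_t)}\sum_{x\in\Lambda\cap F_t}\ \sum_{x'\in\Lambda}f(xx'^{-1})\qquad(f\in C_c(G,K)).
\end{equation}
The same formula holds for $G={\rm SL}_2(\R)$, $K={\rm SO}_2(\R)$ and $F_t=\{g\mid d(g.i,i)\le t\}$, where $d$ is the hyperbolic metric.
\end{theorem}

We prove a more general statement, Theorem \ref{General}, in which neither the Gelfand property nor $K$-invariance of the sets is required.

For the hyperbolic plane, \cite{BHP2} goes on to convert $\eta$ into a distribution on the line. Here $K\backslash G/K$ is identified with $[1,\infty)$ through $g\mapsto\frac12\tr(g^\top g)$.

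\begin{theorem}[Auto-correlation distribution, {\cite[Thm.~1.8]{BHP2}}]\label{Distribution}
Let $G={\rm SL}_2(\R)$ and $K={\rm SO}_2(\R)$. There is an even distribution $\xi$ on $\R$ such that all even $\phi\in C_c^\infty(\R)$ satisfy
\[
\xi(\phi)=\frac{-1}{2\pi}\int_1^\infty\!\!\int_{\R}\frac{\phi'(\arcosh(r+v^2/2))}{\sqrt{(r+v^2/2)^2-1}}\,dv\,d\eta(r)
\qquad\text{and}\qquad \xi(\phi*\phi^*)\ge0.
\]
Moreover $\eta(\psi)=\xi(T\psi)$ for all $\psi\in C_c^\infty([1,\infty))$, where $T\psi(t):=\int_\R\psi(\cosh t+u^2/2)\,du$. In particular, $\xi$ determines $\eta$.
\end{theorem}

\subsection{Relation to earlier work}
The only earlier proof we know in this generality is that of \cite{BHP1,BHP2}. It first constructs a parametrization map from the punctured hull of $\Lambda$ in $G$ to $\Gamma\backslash(G\times H)$, in the spirit of Schlottmann \cite{Schlottmann}. This step uses the aperiodicity of the window and a second description of the Chabauty--Fell topology. It then shows that this hull has a unique stationary measure, and lifts invariant measures from $\Omega^\times$ to stationary ones by a fixed point argument. The auto-correlation is computed in $G$ and transported to $K\backslash G$. Finally, the sampling formula is deduced from a pointwise ergodic theorem, the parametrization map and a separate approximation theorem. None of these steps occurs below.

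Several of our ingredients are known. Obtaining $\nu$ as an image of Haar measure goes back to Moody \cite{Moody}. The two semicontinuous bounds in Definition \ref{DefPar} are used by Keller and Richard \cite{KR}, who prove unique ergodicity for abelian groups without assuming aperiodicity. The convexity argument in Lemma \ref{Ergodic} is due to Alaoglu and Birkhoff \cite{AB}. Reducing sampling sums to densities of model sets is classical in the abelian case (see \cite{Hof,Moody,RS}), and \cite{PRS} gives a geometric proof of the density formula for uniform model sets in amenable groups. Our Lemma \ref{Density} is the lattice point counting argument of Eskin and McMullen \cite{EM} and of Gorodnik and Nevo \cite{GN}, applied to product sets as in Benoist and Oh \cite{BO}. Smoothing on $G\times H$ also appears in \cite[Prop.~6.8]{BHP2}. The proof of Theorem \ref{Distribution} is a condensed form of the classical computation with the Abel transform \cite{Lang} that is used in \cite{BHP2}.

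The step which we have not seen elsewhere is the uniqueness proof in Subsection \ref{SubsecUnique}. It compares an arbitrary invariant measure with $\nu$ on monotone functions, directly on $\Omega^\times$, so no measure has to be lifted and non-amenability causes no extra work.

\subsection{Organization of the article}
Section \ref{SecPrelim} contains the elementary facts used throughout. Theorem \ref{UE} is proved in Section \ref{SecHull}, and Theorems \ref{Formula} and \ref{Sampling} in Section \ref{SecAuto}. Section \ref{SecHyp} proves Theorem \ref{Distribution} and depends only on the positivity in \eqref{DefEta}.

\subsection{Notational conventions}
Functions on $X$ are viewed as left-$K$-invariant functions on $G$. Likewise $C_c(K\backslash G/K)$ is identified with the algebra $C_c(G,K)$ of bi-$K$-invariant functions. We write $f_1*f_2(x)=\int f_1(z)f_2(z^{-1}x)\,dz$ and $f^*(x)=\overline{f(x^{-1})}$, where $dz$ denotes Haar measure. We put $Y:=\Gamma\backslash(G\times H)$, with base point $o:=\Gamma$ and invariant probability measure $m_Y$. The groups $G$ and $H$ act on $Y$ from the right, and $\pi(s)\phi(y):=\phi(ys)$ defines a unitary representation of $G$ on $L^2(Y)$.

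\section{Periodization over the lattice}\label{SecPrelim}

\subsection{Unfolding}
For a bounded measurable function $\Phi$ on $G\times H$ with support in a compact set $C$, let
\[
\cP\Phi(oz):=\sum_{\gamma\in\Gamma}\Phi(\gamma z).
\]
At most $|\Gamma\cap CC^{-1}|$ terms are non-zero. So $\cP\Phi$ is bounded, and it vanishes outside the compact set $oC$. Decomposing $G\times H$ into translates of a fundamental domain gives
\begin{equation}\label{Unfold}
\int_Y\phi\cdot\cP\Phi\,dm_Y=\int_{G\times H}\phi(oz)\Phi(z)\,dz\qquad(\phi\in L^2(Y)).
\end{equation}
Taking $\phi=1$ and $\phi=\overline{\cP\Psi}$ yields
\begin{equation}\label{Inner}
m_Y(\cP\Phi)=\int_{G\times H}\Phi(z)\,dz\qquad\text{and}\qquad\langle\cP\Phi,\cP\Psi\rangle=\sum_{\gamma\in\Gamma}(\Phi*\Psi^*)(\gamma).
\end{equation}
Taking $\Phi=\one_{z_0C}$ with $oz_0=y$ shows that, for every $y\in Y$ and every compact $C\subset G\times H$,
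\begin{equation}\label{Cont}
\phi\mapsto\int_C\phi(yz)\,dz\quad\text{is continuous on }L^2(Y).
\end{equation}

\subsection{The action of $G$}
\begin{lemma}[Ergodicity]\label{Ergodic}
Every $G$-orbit in $Y$ is dense, and every $\pi(G)$-invariant function in $L^2(Y)$ is constant. For $\phi\in L^2(Y)$, the constant $m_Y(\phi)$ is an $L^2$-limit of convex combinations of the functions $\pi(s)\phi$, $s\in G$.
\end{lemma}

\begin{proof}
The orbit of $o(g,h)$ lifts to the dense set $G\times\Gamma_Hh$. By Fubini's theorem, an invariant function lifts to a locally integrable function of $h\in H$ alone. This function is invariant under left translation by $\Gamma_H$. Translation is continuous on $L^1_{\rm loc}(H)$, so the function is $H$-invariant and therefore constant.

The closed convex hull of $\pi(G)\phi$ has a unique element of least norm. This element is invariant, hence constant, and its integral is $m_Y(\phi)$.
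\end{proof}

\subsection{Enlarging and shrinking windows}
Given a pre-compact set $V\subset H$ and a compact symmetric identity neighbourhood $O\subset H$, let
\[
V^+:=\overline VO\qquad\text{and}\qquad V^-:=\{h\in H\mid hO\subset V^\circ\}.
\]
The first set is compact, the second is open, and
\begin{equation}\label{Windows}
\one_{V^-}(hu)\le\one_{V^\circ}(h)\le\one_{\overline V}(h)\le\one_{V^+}(hu)\qquad(h\in H,\ u\in O).
\end{equation}
If $O$ shrinks along a decreasing neighbourhood basis, then $V^+$ decreases to $\overline V$ and $V^-$ increases to $V^\circ$.

\section{The hull of a weighted model set}\label{SecHull}

\subsection{Parameters}
For $y=o(g,h)$ and pre-compact $V\subset H$, define a measure on $X$ by
\[
\mu_y^V:=\sum_{\gamma\in\Gamma}\one_V(\gamma_2h)\,\delta_{K\gamma_1g},\qquad\text{so that}\qquad \mu_y^V(f)=\cP(f\otimes\one_V)(y).
\]
We abbreviate $\mu_y:=\mu_y^W$. Then $\mu_o=\omega$, and $\mu_{ys}^V=\mu_y^Vs$ for $s\in G$. For each $f\in C_c(X)$ the numbers $\mu_y(f)$ are bounded in $y$. Hence $\Omega$ is a compact metrizable space of positive measures, on which $G$ acts continuously.

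\begin{definition}\label{DefPar}
A point $y\in Y$ is a \emph{parameter} of a measure $\mu$ if $\mu_y^{W^\circ}\le\mu\le\mu_y^{\overline W}$.
\end{definition}

Parameters need not be unique. If $y$ is a parameter of $\mu$, then $ys$ is a parameter of $\mu s$. Also $\mu\neq0$ in this case, because each coset $\Gamma_Hh$ meets $W^\circ$.

Let $Y_0$ be the complement of $o(G\times\partial W)$ in $Y$. It is a $G$-invariant Borel set, and it is conull because $\Gamma$ is countable and $m_H(\partial W)=0$. For $y\in Y_0$ we have $\mu_y^{W^\circ}=\mu_y=\mu_y^{\overline W}$.

\begin{lemma}[Limits of parameters]\label{Par}\
\begin{enumerate}[(i)]
\item Every $\mu\in\Omega^\times$ has a parameter. If $Y$ is compact, then every $\mu\in\Omega$ has one.
\item If $y_n$ is a parameter of $\mu_n$ and $y_n\to y\in Y_0$, then $\mu_n\to\mu_y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $0\le f\in C_c(X)$. The sum defining $\cP(f\otimes\one_V)$ is locally finite. So this function is lower semicontinuous if $V$ is open, and upper semicontinuous if $V$ is compact. Thus, whenever $y_n$ is a parameter of $\mu_n$ and $y_n\to y$,
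\begin{equation}\label{Semi}
\mu_y^{W^\circ}(f)\le\liminf_n\mu_n(f)\le\limsup_n\mu_n(f)\le\mu_y^{\overline W}(f).
\end{equation}
This gives (ii). For (i), write $\mu=\lim\mu_{y_n}$ with $y_n\in oG$. If $\mu(f)\ne0$ for some $f$, then $y_n$ eventually lies in the compact support of $\cP(f\otimes\one_W)$. In this case, and also if $Y$ is compact, $(y_n)$ has an accumulation point. By \eqref{Semi} that point is a parameter of $\mu$.
\end{proof}

\subsection{Existence and minimality}
Let $\mu\in\Omega^\times$ have parameter $y'$, and let $y\in Y_0$. Since orbits in $Y$ are dense, there are $s_n\in G$ with $y's_n\to y$. Then $\mu s_n\to\mu_y$ by Lemma \ref{Par}(ii). So \emph{$\mu_y$ lies in the orbit closure of every $\mu\in\Omega^\times$.}

In particular $y\mapsto\mu_y$ maps $Y_0$ into $\Omega^\times$. This map is equivariant, and it is continuous by Lemma \ref{Par}(ii). The image of $m_Y$ under it is therefore an invariant probability measure on $\Omega^\times$, which we call $\nu$.

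If $\Gamma$ is uniform, then every element of $\Omega$ has a parameter, so $\Omega=\Omega^\times$. If in addition $\partial W\cap\Gamma_H=\emptyset$, then $o\in Y_0$. Every orbit closure then contains $\mu_o=\omega$, and $\Omega$ is minimal.

\subsection{Uniqueness}\label{SubsecUnique}
Let $\nu'$ be any invariant probability measure on $\Omega^\times$. The functions
\[
L(\mu):=e^{-\mu(f)}\qquad(0\le f\in C_c(X))
\]
span a unital subalgebra of $C(\Omega)$ which separates points. By the Stone--Weierstrass theorem, it suffices to prove $\nu'(L)=\nu(L)$ for each of them.

Fix $O$ as in \eqref{Windows} and put $\phi(y):=L(\mu_y^{W^+})$. If $y$ is a parameter of $\mu$, then $\mu\le\mu_{yu}^{W^+}$ for all $u\in O$, by \eqref{Windows}. As $L$ is decreasing,
\begin{equation}\label{Key}
L(\mu s)\ge\phi(y(s,u))\qquad(s\in G,\ u\in O).
\end{equation}
By Lemma \ref{Ergodic} there are finite convex combinations $\phi_n=\sum_ic_{ni}\,\pi(s_{ni})\phi$ which converge to $m_Y(\phi)$ in $L^2(Y)$. Choose a compact set $B\subset G$ of positive measure and average $L$ with the same coefficients:
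\[
L_n(\mu):=\frac1{m_G(B)}\int_B\sum_ic_{ni}\,L(\mu gs_{ni})\,dg.
\]
Every $\mu\in\Omega^\times$ has a parameter $y$. By \eqref{Key} and \eqref{Cont},
\[
L_n(\mu)\ \ge\ \frac1{m_G(B)\,m_H(O)}\int_{B\times O}\phi_n(yz)\,dz\ \longrightarrow\ m_Y(\phi).
\]
Invariance gives $\nu'(L_n)=\nu'(L)$ for all $n$, so Fatou's lemma yields $\nu'(L)\ge m_Y(\phi)$.

Now let $O$ shrink. Then $\phi(y)\to L(\mu_y^{\overline W})$ for every $y$, and this limit equals $L(\mu_y)$ on $Y_0$. By dominated convergence, $\nu'(L)\ge\nu(L)$.

By \eqref{Windows}, inequality \eqref{Key} also holds for the non-negative increasing function $1-L$ in place of $L$, with $W^-$ in place of $W^+$. The same argument then gives $\nu'(1-L)\ge\nu(1-L)$. Hence $\nu'(L)=\nu(L)$, and Theorem \ref{UE} is proved.\qed

\section{The auto-correlation measure}\label{SecAuto}

\subsection{Proof of the auto-correlation formula}
Note that $(\one_W*\one_{W^{-1}})(h)=m_H(W\cap hW)$, which vanishes for $h\notin WW^{-1}$. So the sum \eqref{Eta} is locally finite and defines a Radon measure. By the construction of $\nu$ and by \eqref{Inner}, for $f_1,f_2\in C_c(X)$,
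\[
\int_{\Omega^\times}\mu(f_1)\overline{\mu(f_2)}\,d\nu(\mu)
=\big\langle\cP(f_1\otimes\one_W),\cP(f_2\otimes\one_W)\big\rangle
=\sum_{\gamma\in\Gamma}(f_1*f_2^*)(\gamma_1)\,m_H(W\cap\gamma_2W).
\]
Thus the measure \eqref{Eta} satisfies both \eqref{DefEta} and \eqref{EtaSquare}.

For uniqueness, let $f\in C_c(G,K)$ and let $\rho_n$ be the bi-$K$-averages of an approximate identity in $C_c(G)$. Then $f*\rho_n\to f$ uniformly, with supports in a fixed compact set. By polarization, each $f*\rho_n$ is a linear combination of functions $f_0*f_0^*$ with $f_0\in C_c(G,K)$. A Radon measure is therefore determined by its values on such functions. This proves Theorem \ref{Formula}.\qed

\subsection{Sampling limits}
Let $(F_t)_{t>0}$ be compact subsets of $G$ of positive measure. We consider a regularity condition and an ergodicity condition.
\begin{enumerate}
\item[(R)] For every $\epsilon>0$ there are an identity neighbourhood $U\subset G$ and a number $a\ge0$ such that, for all large $t$,
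\[
UF_tU\subset F_{t+a}\qquad\text{and}\qquad m_G(F_{t+a})\le(1+\epsilon)\,m_G(F_t).
\]
\item[(E)] For all $\phi,\psi\in L^2(Y)$,
\[
\frac1{m_G(F_t)}\int_{F_t}\langle\pi(s)\phi,\psi\rangle\,ds\longrightarrow m_Y(\phi)\,\overline{m_Y(\psi)}\qquad(t\to\infty).
\]
\end{enumerate}

\begin{lemma}[Density formula]\label{Density}
Assume {\rm (R)} and {\rm (E)}. Let $V\subset H$ be pre-compact with $m_H(\partial V)=0$, and let $N_t(V):=|\Gamma\cap(F_t\times V)|$. Then $N_t(V)/m_G(F_t)\to m_H(V)$.
\end{lemma}

\begin{proof}
Fix $\epsilon$, $U$, $a$ as in (R), with $U$ symmetric, and fix $O$ as in \eqref{Windows}. Let $\rho\in C_c(G)$ be a probability density supported in $U$, and let $b:=\one_O/m_H(O)$. Put $\phi:=\cP(\rho\otimes b)$ and $\psi^\pm:=\cP(\rho\otimes\one_{V^\pm})$. These functions are real, and
\[
\int_{F_t}\pi(s^{-1})\psi^\pm\,ds=\cP\big((\rho*\one_{F_t})\otimes\one_{V^\pm}\big).
\]
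Hence \eqref{Inner} gives
\[
S_t^\pm:=\int_{F_t}\langle\pi(s)\phi,\psi^\pm\rangle\,ds=\sum_{\gamma\in\Gamma}(\rho*\one_{F_t}*\rho^*)(\gamma_1)\,(\one_{V^\pm}*b^*)(\gamma_2),
\]
and (E) gives $S_t^\pm/m_G(F_t)\to m_H(V^\pm)$.

Now $(\rho*\one_{F_t}*\rho^*)(g)$ is an average of $\one_{F_t}(p^{-1}gq)$ over $p,q\in U$, and $(\one_{V^\pm}*b^*)(h)$ is the average of $\one_{V^\pm}(hu)$ over $u\in O$. By (R) and \eqref{Windows}, for large $t$,
\[
\rho*\one_{F_{t-a}}*\rho^*\le\one_{F_t}\le\rho*\one_{F_{t+a}}*\rho^*\qquad\text{and}\qquad\one_{V^-}*b^*\le\one_V\le\one_{V^+}*b^*.
\]
Therefore $S^-_{t-a}\le N_t(V)\le S^+_{t+a}$. All limit points of $N_t(V)/m_G(F_t)$ thus lie between $(1+\epsilon)^{-1}m_H(V^-)$ and $(1+\epsilon)\,m_H(V^+)$. Let $\epsilon\to0$ and let $O$ shrink.
\end{proof}

\begin{theorem}[General sampling formula]\label{General}
If $(F_t)$ satisfies {\rm (R)} and {\rm (E)}, then \eqref{Limit} holds.
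\end{theorem}

\begin{proof}
Lift $x,x'\in\Lambda$ to $\lambda,\lambda'\in\Gamma$ and group the pairs according to $\gamma=\lambda\lambda'^{-1}$. The condition $\lambda'_2\in W$ means $\lambda_2\in\gamma_2W$, so
\[
\sum_{x\in\Lambda\cap F_t}\ \sum_{x'\in\Lambda}f(xx'^{-1})=\sum_{\gamma\in\Gamma}f(\gamma_1)\,N_t(W\cap\gamma_2W).
\]
Only the finitely many $\gamma\in\Gamma\cap(\supp f\times WW^{-1})$ contribute, and each set $W\cap\gamma_2W$ has null boundary. Divide by $m_G(F_t)$, apply Lemma \ref{Density} to each term, and compare with \eqref{Eta}.
\end{proof}

\subsection{Howe--Moore Gelfand pairs}\label{SubsecHM}
A non-compact group $G$ is a \emph{Howe--Moore group} if all matrix coefficients of its unitary representations without non-zero invariant vectors vanish at infinity. The group ${\rm SL}_2(\R)$ has this property \cite{HM}. The pair $(G,K)$ is a \emph{Gelfand pair} if $C_c(G,K)$ is commutative.

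The family $(F_t)$ is \emph{weakly admissible} if there are continuous functions $\alpha,\beta:[0,1)\to[0,\infty)$, vanishing at $0$, such that the $\delta$-neighbourhood of $F_t$ lies in $F_{t+\alpha(\delta)}$ and $m_G(F_{t+\delta})\le(1+\beta(\delta))\,m_G(F_t)$ for all $t$ and $\delta$. Neighbourhoods are taken in a compatible metric on $G$, which may be left- or right-invariant.

\begin{proof}[Proof of Theorem \ref{Sampling}]
We check (E) and (R). By Lemma \ref{Ergodic} and the Howe--Moore property, the bounded function $s\mapsto\langle\pi(s)\phi,\psi\rangle$ tends to $m_Y(\phi)\overline{m_Y(\psi)}$ at infinity. Since $m_G(F_t)\to\infty$, this gives (E).

Weak admissibility is a one-sided form of (R), and the Gelfand property supplies the other side. Let $x,x'\in G$ have compact neighbourhoods $A,A'$. Choose non-negative $f,f'\in C_c(G,K)$, supported in $KAK$ and $KA'K$, with $f(x)f'(x')>0$. Then $f'*f(xx')=f*f'(xx')>0$, so $xx'\in KA'KAK$. Shrinking $A$ and $A'$ gives $xx'\in Kx'KxK$. For the $\delta$-ball $U$ around the identity it follows that
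\[
F_tU\subset KUF_t\qquad\text{and}\qquad UF_t\subset F_tUK.
\]
One of the sets $UF_t$, $F_tU$ lies in the bi-$K$-invariant set $F_{t+\alpha(\delta)}$, hence both do. So (R) holds with $a=2\alpha(\delta)$ for small $\delta$.

For hyperbolic balls, $F_\delta F_tF_\delta\subset F_{t+2\delta}$ by the triangle inequality, and $m_G(F_t)$ is proportional to $\cosh t-1$. This gives (R) and $m_G(F_t)\to\infty$, and (E) follows as before.
\end{proof}

\begin{remark}[On the hypotheses]
The condition $m_G(F_t)\to\infty$ is tacit in \cite{BHP2}, where Remark 6.4 relies on it. It rules out, for instance, the constant family $F_t=K$ when $K$ is open. That remark also introduces a relative Howe--Moore property, which is (E) for $K$-invariant $\phi$ and $\psi$. If the sets $F_t$ are bi-$K$-invariant, then neither side of (E) changes when $\phi$ and $\psi$ are averaged over $K$. Our proof therefore covers this variant as well.
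\end{remark}

\section{The auto-correlation distribution in the hyperbolic plane}\label{SecHyp}

Let $G={\rm SL}_2(\R)$ and $K={\rm SO}_2(\R)$, and identify $C_c(G,K)$ with $C_c([1,\infty))$. We treat the Abel transform as an operator on continuous functions, which avoids any discussion of the smoothness of its inverse.

\subsection{The Abel transform}
For $\psi\in C_c([1,\infty))$ let $\mathcal A\psi(r):=\int_\R\psi(r+u^2/2)\,du$, so that $\mathcal A\psi\in C_c([1,\infty))$ and $T\psi=(\mathcal A\psi)\circ\cosh$. Polar coordinates give
\begin{equation}\label{Abel}
\mathcal A^2\psi(r)=2\pi\int_r^\infty\psi(x)\,dx.
\end{equation}
In particular, $T$ is injective. Put
\[
a_t:=\begin{pmatrix}e^{t/2}&0\\0&e^{-t/2}\end{pmatrix}\qquad\text{and}\qquad n_u:=\begin{pmatrix}1&u\\0&1\end{pmatrix}.
\]
Rescaling $m_G$ only multiplies $\eta$ by a positive constant. We may thus assume that $dg=dt\,du\,dk$ in the Iwasawa coordinates $g=a_tn_uk$, where $dk$ has mass one.

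\begin{lemma}\label{Hom}
The map $T:C_c(G,K)\to C_c(\R)$ is a homomorphism of $*$-algebras.
\end{lemma}

\begin{proof}
For $g=a_tn_u$ we have $\frac12\tr(g^\top g)=\cosh t+e^tu^2/2$, so $Tf(t)=e^{t/2}\int_\R f(a_tn_u)\,du$. Moreover,
\[
f_1*f_2(a_tn_u)=\int_\R\int_\R f_1(a_sn_v)\,f_2(a_{t-s}\,n_{u-e^{s-t}v})\,dv\,ds.
\]
Integrating over $u$ and multiplying by $e^{s/2}e^{(t-s)/2}$ gives $T(f_1*f_2)=Tf_1*Tf_2$. Finally, $\tr(g^\top g)$ is invariant under inversion, so $f^*=\bar f$. As $Tf$ is even, $T(f^*)=(Tf)^*$.
\end{proof}

\subsection{Proof of Theorem \ref{Distribution}}
For even $\phi\in C_c^\infty(\R)$ we have $\phi'(0)=0$. So $D\phi(\cosh t):=\phi'(t)/\sinh t$ defines a function $D\phi\in C_c([1,\infty))$ with $\|D\phi\|_\infty\le\|\phi''\|_\infty$. Let $S\phi:=-\frac1{2\pi}\mathcal AD\phi$. The formula in the theorem reads $\xi(\phi)=\eta(S\phi)$.

If $\supp\phi\subset[-R,R]$, then $S\phi$ is supported in $[1,\cosh R]$ and bounded by $\sqrt{\cosh R}\,\|\phi''\|_\infty$. Applying $\eta\circ S$ to the even part of a test function therefore defines an even distribution $\xi$. By \eqref{Abel},
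\[
TS\phi(t)=-\int_{\cosh t}^\infty D\phi(r)\,dr=-\int_{|t|}^\infty\phi'(s)\,ds=\phi(t).
\]
We now use the injectivity of $T$ twice. If $\psi\in C_c^\infty([1,\infty))$, then $T\psi$ is an even test function and $TST\psi=T\psi$. Hence $ST\psi=\psi$, that is, $\xi(T\psi)=\eta(\psi)$. If $\phi$ is an even test function, then by Lemma \ref{Hom} both $S(\phi*\phi^*)$ and $S\phi*(S\phi)^*$ are mapped to $\phi*\phi^*$ by $T$. They are thus equal, and \eqref{DefEta} gives
\[
\xi(\phi*\phi^*)=\eta\big(S\phi*(S\phi)^*\big)\ge0.
\]
This completes the proof.\qed

\end{document}
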